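\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of High-Velocity Inverse Scattering\\
for Quantum $N$-Body Systems with Stark Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Valencia and Weder that the
high-velocity limit of a Dollard scattering operator determines the pair
potentials of an $N$-body system in a constant electric field, and of their
reconstruction formula with error term. We replace the Dollard modifier by a
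phase in configuration space, so that only free wave packets have to be
estimated. One derivative of the long-range potentials is enough, and no
relation between the decay rates of different pairs is needed.
\end{abstract}

\section{Introduction}

We consider $N\ge2$ quantum particles in $\R^n$, $n\ge2$, that interact through
pair potentials and move in a constant electric field. Valencia and Weder
\cite{VW} proved that any Dollard scattering operator of this system determines
all the pair potentials. Our purpose is to give a simpler proof.

The masses $m_j>0$, the charges $q_j$ and the field strength $E>0$ are fixed,
and $e_1,\dots,e_n$ is the standard basis of $\R^n$. The configuration space in
the center of mass frame is
\[
X=\Big\{x=(x_1,\dots,x_N):\ \sum_j m_jx_j=0\Big\},\qquad
x\cdot x'=\sum_j m_j\,x_j\cdot x'_j .
\]
Let $p=-i\nabla$, with the gradient taken in this metric. The free Hamiltonian
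on $L^2(X)$ is
\[
H_0=\tfrac12p^2-g\cdot x,\qquad
g_j=\Big(\frac{q_j}{m_j}-\frac{q_1+\dots+q_N}{m_1+\dots+m_N}\Big)Ee_1 .
\]
For a pair $a=(j,k)$, $j<k$, and $x\in X$ we put $x_a=x_k-x_j$, and we fix $b$
such that $|x_a|\le b|x|$ for all $a$ and $x$. If $\mu_a$ is the reduced mass,
then $\mu_ap_a=-i\nabla_{x_a}$ is the relative momentum of the pair. The
relative acceleration $g_a$ is a multiple of $e_1$. We call the pair
\emph{charged} if $g_a\ne0$ and \emph{neutral} if $g_a=0$. We write
$\jb y=(1+|y|^2)^{1/2}$, and $F(\cdot)$ denotes a characteristic function. Scalar
products are linear in the first argument.

\begin{definition}\label{def}
The potential is $V(x)=\sum_aV_a(x_a)$, where $V_a=V_a^{vs}+V_a^s+V_a^l$ is a sum
of real functions on $\R^n$ with the following properties.
\begin{enumerate}
\item $V_a^{vs}$ is $\Delta$-bounded with relative bound zero and, with
$f(\xi)=(1+\xi^2)^{-1}$, the nonincreasing function
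\begin{equation}\label{h}
h_a(s)=\big\|V_a^{vs}(y)\,f(-i\nabla_y)\,F(|y|\ge s)\big\|
\end{equation}
is integrable on $(0,\infty)$.
\item $V_a^s=0$ for neutral pairs. For charged pairs $V_a^s\in C^1$,
$|V_a^s(y)|\le C\jb y^{-\gamma}$ and $|\nabla V_a^s(y)|\le C\jb y^{-1-\alpha}$,
where $1/2<\alpha\le\gamma\le1$.
\item $V_a^l\in C^1$ tends to zero at infinity and
$|\nabla V_a^l(y)|\le C\jb y^{-\kappa_a}$, where $\kappa_a>3/2$ for neutral pairs
and $\kappa_a>1$ for charged pairs.
\end{enumerate}
\end{definition}

Let $H$ be the self-adjoint realization of $H_0+V$ (see the Faris--Lavine theorem
in \cite{RS2}). We only use that $H$ acts as $H_0+V$ on Schwartz functions. The
Dollard modifier, wave operators and scattering operator are
\begin{gather*}
U_D(t)=\exp\Big(-i\sum_a\int_0^tV_a^l(sp_a+s^2g_a/2)\,ds\Big),\\
W_\pm^D=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}U_D(t),\qquad
S^D=(W_+^D)^*W_-^D .
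\end{gather*}
The limits exist by Lemma \ref{lem:wave} below. They depend on the splitting of
$V$.

We use the high-velocity states of \cite{EW,VW}. Let $\D_R$ be the set of states
with $\hat\Phi\in C_0^\infty(\{|\xi|<R\})$, and let $\D=\bigcup_R\D_R$. Number the
particles so that the pair of interest is $(1,2)$. Fix a unit vector
$\hat v\in\R^n$ and distinct nonzero $d_3,\dots,d_N\in\R^n$. For $v>0$ let
$u\in X$ be the configuration of velocities in which $u_{12}=v\hat v$ and particle
$j\ge3$ has velocity $v^2d_j$ relative to the center of mass of $(1,2)$. Put
\begin{equation}\label{states}
\Phi_v=e^{iu\cdot x}\Phi,\qquad \Phi\in\D .
\end{equation}
For large $v$ every other pair has $|u_a|\ge v^2/C$. As in \cite{VW}, we require
that $|u_a\cdot e_1|\le\delta|u_a|$ for all charged pairs and all large $v$, with
a fixed $0\le\delta<1$. If $\hat v\neq\pm e_1$, the choice $d_j=je_2$ achieves
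this.

Let $P=\mu_{12}p_{12}$, with components $P_l=-i\partial_l$, $l=1,\dots,n$.
Commutators are understood as forms:
$([T,P_l]\Phi,\Psi)=(TP_l\Phi,\Psi)-(T\Phi,P_l\Psi)$. The \emph{high-velocity
data} of $S^D$ are the limits $\lim_{v\to\infty}v([S^D,P_l]\Phi_v,\Psi_v)$, for
all the choices above. They exist by Theorem \ref{thm:rec}.

\begin{theorem}\label{thm:main}
Consider potentials as in Definition \ref{def}, each with any splitting.
\begin{enumerate}
\item If $V^1$ and $V^2$ have the same Dollard scattering operator, or only the
same high-velocity data, then $V^1_a=V^2_a$ almost everywhere for every pair $a$.
In particular $V^1=V^2$.
\item The total potential can be reconstructed from the high-velocity data of
any one of its Dollard scattering operators, by formula \eqref{inversion}.
\end{enumerate}
\end{theorem}

\begin{remark}
The potentials of \cite{VW} satisfy Definition \ref{def} with, in the notation of
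that paper, $\kappa_a=\gamma_1$ for neutral pairs and $\kappa_a=\gamma_D+\mu$ for
charged pairs. So Theorem \ref{thm:main} contains the main theorem of \cite{VW}.
We drop the bounds on the higher derivatives of $V_a^l$. We also drop the
condition $\gamma_1>3-4(\gamma_D+\mu)/3$, which is imposed there when both kinds
of pairs occur. The error terms are compared in Remark \ref{rem:rates}.
\end{remark}

The high-velocity method, including the use of the commutator, is due to Enss and
Weder \cite{EW}. Weder \cite{W} applied it to $N$-body Stark systems with
$\gamma>3/4$. For two bodies, Nicoleau \cite{N} reached $\gamma>1/2$ for smooth
potentials and $n\ge3$, and Adachi and Maehara \cite{AM} treated $n\ge2$ and
long-range potentials. The proof in \cite{VW} extends \cite{AM} to $N$ bodies.
The two-body estimates were developed further in \cite{AFI,I}, and were
simplified and sharpened by Adachi and Tsujii \cite{AT}. These later papers also
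treat two-body classes that we do not consider.

In the long-range case these proofs follow the state $e^{-itH_0}U_D(t)\Phi_v$. The
Fourier multiplier $U_D(t)$ displaces the wave packet and does not commute with
the potentials. In \cite{VW} this leads to a regularization of $V_a^l$, to moment
bounds for $U_D(t)$ up to order four, to a separate propagation lemma for each
part of the potential, to the Baker--Campbell--Hausdorff formula, and to an
optimization over auxiliary exponents.

We avoid these steps by multiplying the free wave packet by a phase
$e^{-i\Theta(t,x)}$. Here $\Theta$ is a smoothed Dollard phase evaluated at the
velocity $x/t$. This factor commutes with all the potentials and leaves the
probability density unchanged. Its error in the Schr\"odinger equation is found
by direct differentiation, for all pairs at once. In the commutator with $P_l$,
its leading contribution is a total time derivative, which integrates to zero.

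Phases in configuration space were introduced in direct scattering by Yafaev
\cite{Y}; see also Derezi\'nski and G\'erard \cite{DG}. Our smoothing is a
time-dependent variant of H\"ormander's \cite{H}. For $V_a^s$ we use the scalar
phase of Zorbas and Graf \cite{Z,G} in the velocity-dependent form of \cite{AM},
and we estimate it through a first moment, as in \cite{I,AT}. The final inversion
formula is Radon's \cite{R}.

\section{Reconstruction Formulae}

Fix $R>0$, $0\le\delta<1$ and $\Phi,\Psi\in\D_R$. For $u\in X$ put $v_a=|u_a|$. We
call $u$ \emph{admissible} if $v_a\ge2bR/\sqrt{1-\delta}$ for all pairs and
$|u_a\cdot e_1|\le\delta v_a$ for all charged pairs. The vector $u$ in
\eqref{states} is admissible for large $v$. From now on $u$ is admissible, and
constants do not depend on $u$ or $t$. Put
\[
c(t)=tu+t^2g/2,\qquad r_a(t)=1+v_a|t|+|g_a|t^2 .
\]
Expanding the square gives $|c_a(t)|^2\ge(1-\delta)(v_a^2t^2+|g_a|^2t^4/4)$, so
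\begin{equation}\label{traj}
|c_a(t)|\ge\sqrt{1-\delta}\,v_a|t|\ge2bR|t|,\qquad r_a(t)\le C\jb{c_a(t)} .
\end{equation}
The substitutions $t=s/v_a$ and $t=v_as$ give, respectively,
\begin{align}
\int_\R r_a^{-\kappa}\,dt&\le Cv_a^{-1}&&\text{if }\kappa>1,\label{int1}\\
\int_\R|t|^\nu r_a^{-\kappa}\,dt&\le Cv_a^{1+\nu-2\kappa}
&&\text{if $a$ is charged and }\kappa<1+\nu<2\kappa .\label{int2}
\end{align}
The long-range potentials will be controlled by
\[
\lambda(t)=\sum_ar_a(t)^{-\kappa_a},\qquad
\Lambda(t)=\int_0^{|t|}s\lambda(s)\,ds,\qquad
\varepsilon=\sum_av_a^{-\min\{1,\,2\kappa_a-3/2\}}\le C .
\]
We have
\begin{equation}\label{lambda}
\int_\R\jb t^{1/2}\lambda(t)\,dt\le C\varepsilon .
\end{equation}
For a neutral pair this follows from $\jb t\le Cr_a$ and \eqref{int1}. For a
charged pair it follows from \eqref{int1} and from \eqref{int2} with $\nu=1/2$ and
$\kappa=\min\{\kappa_a,5/4\}$. By \eqref{lambda} and Fubini's theorem,
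\begin{equation}\label{Lambda}
\Lambda(t)\le C\varepsilon\min\{|t|^{1/2},|t|\},\qquad
\int_\R\big(|t|^{-3/2}+t^{-2}\big)\Lambda(t)\,dt\le C\varepsilon .
\end{equation}
Moreover $\Lambda(t)\le Ct^2$ and, by dominated convergence,
$\Lambda(t)=o(|t|^{1/2})$ as $|t|\to\infty$ for fixed $u$.

We pass to the frame that moves along $c(t)$ by means of
$G(t)=e^{-itH_0}e^{iu\cdot x}e^{itp^2/2}$. The Avron--Herbst formula \cite{AH},
\[
e^{-itH_0}=e^{-it^3g^2/6}\,e^{itg\cdot x}\,e^{-it^2g\cdot p/2}\,e^{-itp^2/2},
\]
shows that $G(t)=e^{i(u+tg)\cdot x}e^{-ic(t)\cdot p}$ up to a scalar phase. So
$G(t)$ preserves the Schwartz space, and $G(t)^*V(x)G(t)=V(x+c(t))$.

Write $\Phi(t)=e^{-itp^2/2}\Phi$. Then $\|(x-tp)\Phi(t)\|=\|x\Phi\|$ and
$\|x\Phi(t)\|\le C\jb t$. The only other fact that we need on free propagation is
the non-stationary phase bound (see \cite[Section XI.3]{RS3}): for every $M$,
\begin{equation}\label{nsp}
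|\Phi(t)(x)|\le C_M\jb x^{-M}\qquad\text{if }|x|\ge R|t| .
\end{equation}
It is obtained by integrating by parts in the Fourier integral, where
$|x-t\xi|\ge(|x|+|t|)/C$ on the support of $\hat\Phi$.

\begin{lemma}\label{lem:free}
Let $y\in\R^n$ satisfy $|y|\ge2bR|t|$. Let $L\in C^1(\R^n)$ be bounded, with
$|\nabla L|\le C\jb\cdot^{-\kappa}$ for some $\kappa>0$. Let $w:X\to X$ be
measurable, with $|w|\le R|t|$. Then
\begin{align}
\|V_a^{vs}(x_a+y)\Phi(t)\|&\le C\big(h_a(|y|/2)+\jb y^{-3}\big),\label{f1}\\
\|(\nabla L)(x_a+y)\Phi(t)\|&\le C\jb y^{-\kappa},\label{f2}\\
\big\|\big(L(x_a+y)-L(w_a+y)\big)\Phi(t)\big\|
&\le C\jb y^{-\kappa}\big(1+\|(x-w)\Phi(t)\|\big).\label{f3}
\end{align}
Estimate \eqref{f1} also holds if $h_a$ is defined by \eqref{h} with an
$f\in C_0^\infty(\R^n)$ such that $f(\mu_ap_a)=1$ on $\D_R$.
\end{lemma}

\begin{proof}
Let $\chi=F(|x|\ge|y|/(2b))$. By \eqref{nsp}, $\|\chi\Phi(t)\|\le C_M\jb y^{-M}$
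for every $M$. Where $\chi=0$ we have $|x_a|,|w_a|\le|y|/2$, so the segment from
$x_a+y$ to $w_a+y$ stays at distance at least $|y|/2$ from the origin. This gives
\eqref{f2} and, by the mean value theorem, \eqref{f3}.

For either choice of $f$ we can write $\Phi=f(\mu_ap_a)\tilde\Phi$ with
$\tilde\Phi\in\D_R$. Split $\tilde\Phi(t)$ by means of $1-\chi$ and $\chi$. Since
$f(\mu_ap_a)$ commutes with translations, the left side of \eqref{f1} is at most
$h_a(|y|/2)\|\tilde\Phi\|+h_a(0)\|\chi\tilde\Phi(t)\|$.
\end{proof}

We now define the phase. Let $\Pi$ be the nearest-point projection of $X$ onto the
ball $|\xi|\le R$; it is Lipschitz with constant one. Put
\[
\theta(t,\xi)=\sum_a\int_0^tV_a^l\big(c_a(s)+s(\Pi\xi)_a\big)\,ds,\qquad
\sigma(t)=\sum_a\int_0^tV_a^s(c_a(s))\,ds .
\]
On the momentum support of $\Phi$, $\theta$ is the Dollard phase:
\begin{equation}\label{dollard}
U_D(t)e^{iu\cdot x}\Phi=e^{iu\cdot x}e^{-i\theta(t,p)}\Phi .
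\end{equation}
By \eqref{traj}, $|s(\Pi\xi)_a|\le|c_a(s)|/2$. Hence $\theta(t,\cdot)$ is
Lipschitz with constant $C\Lambda(t)$. Fix $J\in C_0^\infty(\{|z|<1\})$ with
$J\ge0$ and $\int_XJ=1$. For $t\neq0$ define
\begin{equation}\label{Theta}
\tilde\theta(t,\xi)=\int_X\theta(t,\xi+|t|^{-1/2}z)J(z)\,dz,\qquad
\Theta(t,x)=\tilde\theta(t,x/t)+\sigma(t),
\end{equation}
and put $\Theta(0,x)=0$. The usual bounds for a mollified Lipschitz function give
\begin{equation}\label{bounds}
|\tilde\theta-\theta|\le C|t|^{-1/2}\Lambda,\quad
|\nabla\tilde\theta|\le C\Lambda,\quad
|\nabla\Theta|\le C|t|^{-1}\Lambda,\quad
|\nabla^2\Theta|\le C|t|^{-3/2}\Lambda .
\end{equation}
The operator $\partial_t+t^{-1}x\cdot\nabla$ annihilates $x/t$. Differentiating the
scale $|t|^{-1/2}$ in \eqref{Theta} produces a term bounded by
$C|t|^{-3/2}\Lambda$. Therefore
\begin{equation}\label{transport}
(\partial_t+t^{-1}x\cdot\nabla)\Theta
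=\sum_a\Big[V_a^s(c_a)+\int_XV_a^l(w_a+c_a)J(z)\,dz\Big]+O(|t|^{-3/2}\Lambda),
\end{equation}
where $c_a=c_a(t)$ and $w=t\,\Pi(x/t+|t|^{-1/2}z)$. Note that $|w|\le R|t|$ and
$|x-w|\le(|x|-R|t|)_++|t|^{1/2}$. So \eqref{nsp} gives, uniformly in $|z|\le1$,
\begin{equation}\label{xw}
\|(x-w)\Phi(t)\|\le C\jb t^{1/2}.
\end{equation}

The next lemma is the main estimate. We denote the free Heisenberg derivative of
$\Theta$ by
\[
\mathbf D\Theta=\partial_t\Theta+i[p^2/2,\Theta]
=\partial_t\Theta+\nabla\Theta\cdot p-\tfrac i2\Delta\Theta .
\]

\begin{lemma}\label{lem:main}
The function $Z_\Phi(t)=e^{itH}G(t)e^{-i\Theta(t,x)}\Phi(t)$ is continuous on $\R$.
For $t\ne0$,
\begin{equation}\label{Zprime}
Z_\Phi'(t)=ie^{itH}G(t)e^{-i\Theta}B(t)\Phi(t),\qquad
B(t)=V(x+c(t))-\mathbf D\Theta+\tfrac12|\nabla\Theta|^2 .
\end{equation}
Moreover, $\int_\R\|Z_\Phi'(t)\|\,dt\le C\varepsilon$.
\end{lemma}

\begin{proof}
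Continuity at $t=0$ follows from $|\Theta|\le C|t|$. For $t\ne0$ the phase is $C^1$
in $t$, and it is smooth in $x$ with bounded derivatives. So
$e^{-i\Theta}\Phi(t)$ is a Schwartz function, and the definition of $G$ gives
\[
Z_\Phi'(t)=ie^{itH}G(t)\big(\tfrac12p^2+V(x+c(t))-i\partial_t\big)
e^{-i\Theta}\Phi(t).
\]
Since $pe^{-i\Theta}=e^{-i\Theta}(p-\nabla\Theta)$, this is \eqref{Zprime}. To
estimate $\|Z_\Phi'(t)\|=\|B(t)\Phi(t)\|$, write
\[
B(t)=\big[V(x+c(t))-(\partial_t+t^{-1}x\cdot\nabla)\Theta\big]
+t^{-1}\nabla\Theta\cdot(x-tp)+\tfrac i2\Delta\Theta+\tfrac12|\nabla\Theta|^2 .
\]
By \eqref{bounds} and $\Lambda\le C|t|^{1/2}$, the last three terms and the
remainder in \eqref{transport} contribute at most $C(t^{-2}+|t|^{-3/2})\Lambda$.
By \eqref{Lambda}, this has integral at most $C\varepsilon$.

What remains is a sum over pairs of three terms. We apply Lemma \ref{lem:free}
with $y=c_a(t)$, which \eqref{traj} allows:
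\begin{align*}
\|V_a^{vs}(x_a+c_a)\Phi(t)\|&\le C\big(h_a(|c_a|/2)+r_a^{-3}\big),\\
\big\|\big(V_a^s(x_a+c_a)-V_a^s(c_a)\big)\Phi(t)\big\|
&\le C\jb t\,r_a^{-1-\alpha}\le Cr_a^{-1/2-\alpha},\\
\int_X\big\|\big(V_a^l(x_a+c_a)-V_a^l(w_a+c_a)\big)\Phi(t)\big\|J(z)\,dz
&\le C\jb t^{1/2}r_a^{-\kappa_a}.
\end{align*}
The second line uses \eqref{f3} with $w=0$; it occurs only for charged pairs, for
which $\jb t^2\le Cr_a$. The third line uses \eqref{f3} and \eqref{xw}. By
\eqref{traj} and \eqref{int1}, the first two lines have integrals at most $C/v_a$.
By \eqref{lambda}, the third has integral at most $C\varepsilon$.
\end{proof}

Thus the limits $Z_\Phi(\pm\infty)$ exist. So do $\sigma(\pm\infty)$, because
$\gamma>1/2$.

\begin{lemma}\label{lem:wave}
The wave operators $W_\pm^D$ exist, and
$Z_\Phi(\pm\infty)=e^{-i\sigma(\pm\infty)}W_\pm^De^{iu\cdot x}\Phi$.
\end{lemma}

\begin{proof}
Let $Q=e^{ix^2/(2t)}$. Both $e^{itp^2/2}(x/t)e^{-itp^2/2}$ and $Q^{-1}pQ$ equal
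$p+x/t$. Together with \eqref{dollard}, this gives
\[
\big\|e^{i\sigma(t)}Z_\Phi(t)-e^{itH}e^{-itH_0}U_D(t)e^{iu\cdot x}\Phi\big\|
=\big\|Q^{-1}e^{-i\tilde\theta(t,p)}Q\Phi-e^{-i\theta(t,p)}\Phi\big\| .
\]
Since $|Q^{\pm1}-1|\le|t|^{-1/2}|x|$, by \eqref{bounds} this is at most
\[
|t|^{-1/2}\big(\|x\Phi\|+\|xe^{-i\tilde\theta(t,p)}\Phi\|\big)
+\|(\tilde\theta-\theta)(t,p)\Phi\|\le C|t|^{-1/2}\big(1+\Lambda(t)\big),
\]
which tends to zero as $|t|\to\infty$. So the limits that define $W_\pm^D$ exist
on $e^{iu\cdot x}\Phi$ and have the stated values.

The vectors $u$ for which no $u_a$ is a multiple of $e_1$ form an open set of full
measure. Each of them is admissible for suitable $R$ and $\delta$. By a partition
of unity in momentum space, the corresponding states $e^{iu\cdot x}\Phi$ span a
dense subspace. Hence $W_\pm^D$ exist on $L^2(X)$.
\end{proof}

From now on $u$ is as in \eqref{states}, and we put
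$I_v=e^{-i(\sigma(+\infty)-\sigma(-\infty))}$. If there is no charged pair, then
$I_v=1$. In general, \eqref{int2} with $\nu=0$ and $\kappa=(1+\beta)/2$ gives
\begin{equation}\label{Iv}
I_v=1+O(v^{-\beta})\qquad\text{whenever }0<\beta<1\text{ and }\beta\le2\gamma-1 .
\end{equation}

\begin{theorem}[Reconstruction Formula]\label{thm:rec}
Put $\kappa=\kappa_{12}$ if $V_{12}^s=0$, and $\kappa=\min\{\kappa_{12},1+\alpha\}$
otherwise. Let $0\le\rho\le1$ and $\rho<\kappa-1$. If $\rho>0$, assume in addition
that
\[
(1+s)^\rho\,\big\|V_{12}^{vs}(y)f(-i\nabla_y)F(|y|\ge s)\big\|\in L^1((0,\infty),ds)
\qquad\text{for all }f\in C_0^\infty(\R^n).
\]
Then, for all $\Phi,\Psi\in\D$, as $v\to\infty$,
\begin{equation}\label{rec}
v\big(i[S^D,P_l]\Phi_v,\Psi_v\big)
=I_v\Big\{\int_\R\big([V_{12}(x_{12}+\tau\hat v),P_l]\Phi,\Psi\big)\,d\tau
+\mathcal E(v)\Big\},
\end{equation}
where $\mathcal E(v)=o(v^{-\rho})$ if $\rho<1$, and $\mathcal E(v)=O(v^{-1})$ if
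$\rho=1$.
\end{theorem}

\begin{proof}
\emph{Step 1: the Born term.} The wave operators are isometric, so Lemma
\ref{lem:wave} gives
\[
I_v^{-1}(S^D\Phi_v,\Psi_v)-(\Phi,\Psi)
=\big(Z_\Phi(-\infty)-Z_\Phi(+\infty),Z_\Psi(+\infty)\big)
=-\int_\R\big(Z_\Phi'(t),Z_\Psi(+\infty)\big)\,dt .
\]
By Lemma \ref{lem:main}, replacing $Z_\Psi(+\infty)$ by $Z_\Psi(t)$ changes the
integral by $O(\varepsilon^2)$. The unitary factors in \eqref{Zprime} then cancel:
\begin{equation}\label{born}
iI_v^{-1}(S^D\Phi_v,\Psi_v)-i(\Phi,\Psi)
=\int_\R\big(B(t)\Phi(t),\Psi(t)\big)\,dt+O(\varepsilon^2).
\end{equation}
Each pair $a\ne(1,2)$ contributes at most $v_a^{-1/2}\le C/v$ to $\varepsilon$.
Hence
\[
v^{-1}\le v\varepsilon^2\le Cv^{-\min\{1,\,4(\kappa_{12}-1)\}},
\]
and $v\varepsilon^2$ is of the order claimed for $\mathcal E(v)$.

\emph{Step 2: the commutator.} Apply \eqref{born} to $P_l\Phi,\Psi$ and to
$\Phi,P_l\Psi$, and subtract. The boost shifts $P_l$ by a constant, which cancels
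in the commutator. We obtain
\[
I_v^{-1}\big(i[S^D,P_l]\Phi_v,\Psi_v\big)
=\int_\R\big([B(t),P_l]\Phi(t),\Psi(t)\big)\,dt+O(\varepsilon^2).
\]
The term $\mathbf D\Theta$ in $B(t)$ gives a total derivative,
\[
\big([\mathbf D\Theta,P_l]\Phi(t),\Psi(t)\big)
=\frac d{dt}\,i\big((\partial_l\Theta)\Phi(t),\Psi(t)\big).
\]
Its integral over each half-line vanishes, because $|\nabla\Theta|\le C\Lambda/|t|$
tends to zero as $t\to0$ and as $|t|\to\infty$. Next, by \eqref{bounds} and
\eqref{Lambda},
\[
\big|[\tfrac12|\nabla\Theta|^2,P_l]\big|\le C|\nabla\Theta|\,|\nabla^2\Theta|
\le C\varepsilon|t|^{-3/2}\Lambda ,
\]
which has integral $O(\varepsilon^2)$.

For any pair, the form $([V_a(x_a+y),P_l]\Phi,\Psi)$ is a linear combination of
three terms
\begin{equation}\label{three}
\big(Y(x_a+y)\Phi',\Psi'\big),\qquad\Phi',\Psi'\in\D_R,
\end{equation}
where $Y$ is $V_a^{vs}$ or a first derivative of $V_a^s+V_a^l$. By \eqref{f1},
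\eqref{f2} and \eqref{traj}, a pair $a\ne(1,2)$ therefore contributes
$O(1/v_a)=O(v^{-2})$ to the time integral. Thus, with $t=\tau/v$,
\begin{equation}\label{free}
I_v^{-1}v\big(i[S^D,P_l]\Phi_v,\Psi_v\big)
=\int_\R\big([V_{12}(x_{12}+c_{12}(t)),P_l]\Phi(t),\Psi(t)\big)\,d\tau
+O(v\varepsilon^2).
\end{equation}

\emph{Step 3: the limit.} Put $K(s)=h_{12}(s/2)+\jb s^{-3}+\jb s^{-\kappa}$. If
$\rho>0$, we define $h_{12}$ with a compactly supported $f$, as in Lemma
\ref{lem:free}. Then $K$ is nonincreasing and $(1+s)^\rho K(s)$ is integrable on
$(0,\infty)$.

Let $T=e^{-it^2g\cdot p/2}e^{-itp^2/2}$, so that $\|(T-1)\Phi'\|\le C\min\{1,|t|\}$
for $\Phi'\in\D_R$. For each term \eqref{three} of the pair $(1,2)$, put
$Y_\tau=Y(x_{12}+\tau\hat v)$. Its contributions to the integrands of \eqref{free}
and \eqref{rec} differ by
\[
(Y_\tau T\Phi',T\Psi')-(Y_\tau\Phi',\Psi')
=\big(Y_\tau T\Phi',(T-1)\Psi'\big)+\big((T-1)\Phi',Y_\tau\Psi'\big).
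\]
By Lemma \ref{lem:free}, used at time $t$ and at time $0$, both
$\|Y_\tau T\Phi'\|=\|Y(x_{12}+c_{12}(t))\Phi'(t)\|$ and $\|Y_\tau\Psi'\|$ are at
most $CK(\sqrt{1-\delta}\,|\tau|)$. So the two integrals differ by at most
\[
C\int_0^\infty\min\{1,\tau/v\}\,K(\sqrt{1-\delta}\,\tau)\,d\tau .
\]
Finally, $v^\rho\min\{1,\tau/v\}\le\tau^\rho$, and for $\rho<1$ the left side tends
to zero as $v\to\infty$. Dominated convergence completes the proof.
\end{proof}

\begin{remark}\label{rem:rates}
Theorem \ref{thm:rec} and \eqref{Iv} give all five error terms in the
reconstruction formula of \cite{VW}, in which $I_v$ is replaced by $1$. The
exponent $\gamma_2\le2$ of that paper is $\kappa_{12}$ if $V_{12}^l\ne0$. If
$V_{12}^l=0$, then $\gamma_2=2$ and we may take $\kappa_{12}=3$.

In each of the first four cases the asserted rate is $v^{-\rho'}$, with
$\rho'\le\rho$, $\rho'<\gamma_2-1$ and $\rho'\le2\alpha-1$. The last inequality is
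strict whenever $o(v^{-\rho'})$ is asserted. It follows that $\rho'<\alpha$, so
Theorem \ref{thm:rec} applies with $\rho'$, and \eqref{Iv} is of the required
order. In the fifth case there is no charged pair and $V_{12}^l=0$; then $I_v=1$
and the theorem applies with $\rho=1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to reconstruct $V_{12}$ from the high-velocity data. Write
$L^2(X)=L^2(\R^n)\otimes L^2(X')$, where the first factor has the variable $x_{12}$
and $X'=\{x\in X:x_1=x_2\}$. Take $\Phi=\phi\otimes\phi_3$ and
$\Psi=\psi\otimes\phi_3$, with $\hat\phi,\hat\psi,\hat\phi_3\in C_0^\infty$ and
$\|\phi_3\|=1$. If $N=2$, the second factor is absent.

For $y$ in the plane spanned by $e_1$ and $e_2$, put $\Phi^y=e^{-iy\cdot P}\Phi\in\D$,
and define $\Psi^y$ likewise. The function
\[
\varphi(y)=(V_{12}\Phi^y,\Psi^y)=\big(V_{12}(\cdot+y)\phi,\psi\big)
\]
is $C^1$, and $i\,\partial\varphi/\partial y_l=([V_{12}(x_{12}+y),P_l]\Phi,\Psi)$. By
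Lemma \ref{lem:free} at time $0$, $|\nabla\varphi(y)|\le CK(|y|)$, with $K$
nonincreasing and integrable. Also $\varphi(y)\to0$ as $|y|\to\infty$, by
\eqref{f1} and because $V_{12}^s+V_{12}^l$ is bounded and vanishes at infinity.

Let $e=e_1\cos\omega+e_2\sin\omega$ and $\hat v=-e_1\sin\omega+e_2\cos\omega$. If
$\cos\omega\ne0$, then $\hat v\ne\pm e_1$. In that case Theorem \ref{thm:rec} with
$\rho=0$, together with $I_v\to1$, gives for $s>0$
\[
\mathcal R(s,\omega):=\lim_{v\to\infty}
v\big([S^D,e\cdot P](\Phi^{se})_v,(\Psi^{se})_v\big)
=\int_\R\partial_s\big[\varphi(se+\tau\hat v)\big]\,d\tau .
\]
Put $A(r)=\int_0^{2\pi}\varphi(re)\,d\omega$, so that $|A'|\le CK$. With
$r=\sqrt{s^2+\tau^2}$ we have $\int_0^{2\pi}\varphi(se+\tau\hat v)\,d\omega=A(r)$.
Hence
\[
\int_0^{2\pi}\mathcal R(s,\omega)\,d\omega=\int_\R\frac sr\,A'(r)\,d\tau .
\]
Divide by $s$ and integrate over $s>0$. In polar coordinates on the half-plane the
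right side becomes $\pi\int_0^\infty A'(r)\,dr=-\pi A(0)=-2\pi^2\varphi(0)$, and the
integral converges absolutely. Therefore
\begin{equation}\label{inversion}
(V_{12}\phi,\psi)=-\frac1{2\pi^2}\int_0^\infty
\Big(\int_0^{2\pi}\mathcal R(s,\omega)\,d\omega\Big)\frac{ds}s .
\end{equation}
The functions $\psi$ are dense in $L^2(\R^n)$, so \eqref{inversion} determines
$V_{12}\phi$. A nonzero $\phi$ is real analytic and vanishes only on a null set.
Hence $V_{12}$ is determined almost everywhere.

The same procedure applies to every pair, which proves item 2. The right side of
\eqref{inversion} involves only the high-velocity data, and not the splitting.
This proves item 1.
\end{proof}

\begin{remark}
If the $V_a^s$ and $V_a^l$ are known, the commutator is not needed. Let $S_0^D$ be
the Dollard operator obtained by setting all $V_a^{vs}=0$. Neither $\Theta$ nor
$I_v$ depends on the $V_a^{vs}$. Subtract \eqref{born} for $S_0^D$ from
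\eqref{born} for $S^D$, discard the other pairs as in Step 2, and apply Step 3.
Under the hypotheses of Theorem \ref{thm:rec}, and with an error of the same order,
\[
v\big(i(S^D-S_0^D)\Phi_v,\Psi_v\big)
=I_v\Big\{\int_\R\big(V_{12}^{vs}(x_{12}+\tau\hat v)\Phi,\Psi\big)\,d\tau
+\mathcal E(v)\Big\}.
\]
A companion formula in \cite{VW} serves the same purpose, with an explicit integral
in place of $S_0^D$ and with its own range of error rates. We do not reprove that
version. It is not used in the proof of the main theorem, there or here.
\end{remark}

\end{document}
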